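\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\RN}{\R^n}
\newcommand{\LOP}{L^1_p(\RN)}
\newcommand{\LPM}{L_p(\RN;\mu)}
\newcommand{\LOC}{L_{p,loc}(\RN;\mu)}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bx}{\hfill$\blacksquare$\medskip}
\newcommand{\rbx}{\hfill$\vartriangleleft$}
\newcommand{\SECT}[1]{\stepcounter{section}%
\section*{\centering\normalsize\bf\thesection. #1}%
\addcontentsline{toc}{section}{\thesection. #1}}
\begin{document}

\begin{center}
{\bf A SHORT PROOF OF SHVARTSMAN'S CRITERION FOR THE SUM\\
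OF A SOBOLEV SPACE AND A WEIGHTED $L_p$-SPACE}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}
{\renewcommand{\thefootnote}{}\footnotetext{{\it Math Subject Classification} 46E35}}

\begin{abstract}
For $p>n$, a theorem of Shvartsman expresses the norm in
$$\Sigma=\LOP+\LPM$$
through $\mu$-oscillations over families of disjoint cubes. We give a short self-contained proof of this theorem. The sufficiency part uses a single dyadic partition of $\RN$. It carries the partition of unity, it contains the cubes over which the function is averaged, and it is the family on which the criterion is tested. The resulting decomposition is linear, so the proof also shows that the couple is quasi-linearizable.
\end{abstract}

\tableofcontents

\SECT{Introduction.}

Fix $n<p<\infty$ and a non-zero non-negative Borel measure $\mu$ on $\RN$, finite on bounded sets (see Remark \ref{R-LF}). We write $\LPM$ for the Lebesgue space of $\mu$, and $\LOP$ for the space of real functions whose distributional gradient lies in $L_p(\RN)$, with the seminorm $\|F\|_{\LOP}=\|\nabla F\|_{L_p(\RN)}$. Since $p>n$, the elements of $\LOP$ may and will be taken continuous. For $f\in\LOC$ put
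$$
\|f\|_\Sigma:=\inf\{\|f_1\|_{\LOP}+\|f_2\|_{\LPM}:\ f=f_1+f_2\ \ \mu\text{-a.e.}\}.
$$
This quantity is finite exactly when $f$ belongs to $\Sigma:=\LOP+\LPM$.

\begin{problem}\label{PR}
Compute $\|f\|_\Sigma$ directly from $f$ and $\mu$, up to factors depending only on $n$ and $p$.
\end{problem}

For Lebesgue measure the answer is a modulus of smoothness, by a result of Peetre \cite{P}. The general problem was solved by Shvartsman \cite{S}. Our purpose is to give a much shorter proof of his theorem.

We need some notation to state it. Distances and diameters refer to the uniform norm $\|\cdot\|$. All cubes are axis-parallel. A cube $Q$ has center $x_Q$, radius $r_Q=\frac12\diam Q$ and Lebesgue measure $|Q|$, and $\alpha Q$ is the concentric cube of radius $\alpha r_Q$. Given cubes $Q,A,B$ we put $c(Q):=(\diam Q)^{n-p}$ and
\begin{equation}\label{OM}
\omega(Q;A,B):=\frac{c(Q)\iint_{A\times B}|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)}
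{\{c(A)+\mu(A)\}\{c(B)+\mu(B)\}}.
\end{equation}
By a {\it $\gamma$-system} we mean a finite family $\Qc$ of pairwise disjoint closed cubes, together with two maps $Q\mapsto Q'$ and $Q\mapsto Q''$ of $\Qc$ into itself such that $Q'\cup Q''\subset\gamma Q$ for all $Q\in\Qc$. Let
$$
\Lambda_\gamma(f):=\sup\,\sum_{Q\in\Qc}\omega(Q;Q',Q''),
$$
the supremum being taken over all $\gamma$-systems.

\begin{theorem}[{\cite[Theorem 1.3]{S}}]\label{MAIN}
Let $\gamma=140$. A function $f\in\LOC$ lies in $\Sigma$ if and only if $\Lambda_\gamma(f)<\infty$. Moreover,
$$
\|f\|_\Sigma\sim\Lambda_\gamma(f)^{1/p}
$$
with constants depending only on $n$ and $p$.
\end{theorem}

In \cite{S} the theorem is stated for some absolute constant $\gamma$. Our proof covers every fixed $\gamma\ge140$, with constants depending also on $\gamma$.

\begin{remark}\label{R-LF}{\em
Finiteness of $\mu$ on bounded sets is a tacit convention in \cite{S}, where it makes the radius $R(x)$ of Section 3 positive. Without it the criterion loses its meaning. For example, let $n=1$, let $\mu$ be the counting measure on the rationals of $(0,1)$ together with the point $2$, and let $f$ be the indicator of $\{2\}$. Then $\|f\|_\Sigma=1$, while every fraction (\ref{OM}) is either $0$ or $\infty/\infty$.\rbx}
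\end{remark}

The same proof gives the second main result of \cite{S}.

\begin{theorem}[{\cite[Theorem 1.5]{S}}]\label{LIN}
There is a linear operator $T:\Sigma\to\LOP$ such that
$$
\|Tf\|_{\LOP}+\|f-Tf\|_{\LPM}\le C(n,p)\,\|f\|_\Sigma\qquad\text{for all }f\in\Sigma.
$$
\end{theorem}

Here is the plan of the proof. {\bf Section 2} contains the necessity part. This is Shvartsman's argument in condensed form, included to keep the paper self-contained.

The simplification is in the sufficiency part. The proof in \cite[Sections 3--5]{S} uses nets at all scales to select a discrete set $E$, and surrounds its points by separated cubes with $\mu(K)\sim c(K)$. The averages of $f$ over these cubes are then extended from $E$ by Whitney's method. The Whitney cubes overlap the selected cubes, so they cannot be inserted into the criterion as they stand. They are split into three classes, one class is replaced by auxiliary cubes, and disjointness is restored by graph coloring.

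We need none of these steps. In {\bf Section 3} we take the partition $W$ of $\RN$ into maximal dyadic cubes with $\mu(3Q)\le c(3Q)$. The key fact, Lemma \ref{ANC}, is that near every $Q\in W$ there is a cube $K_Q$ {\it of the same partition} with $\mu(K_Q)\sim c(K_Q)$. We glue the averages of $f$ over the cubes $K_Q$ by a partition of unity to obtain $f_1$, and put $f_2=f-f_1$. In {\bf Sections 4} and {\bf 5} the norms of $f_1$ and $f_2$ are bounded by sums of terms (\ref{OM}). All three cubes in each term belong to $W$, so disjointness is automatic. {\bf Section 6} records some consequences.

Several ingredients come from earlier work. The idea of gluing $\mu$-averages over cubes with $\mu(K)\sim c(K)$ is Shvartsman's. Critical scales of this kind go back to Otelbaev and to Fefferman and Phong; see \cite{F}, and \cite{NR} for the history. The cube $P$ in the proof of Lemma \ref{ANC} is a version of the {\it keystone cubes} of Israel \cite{I} and of Fefferman, Israel and Luli \cite{FIL}. A selection of smallest cubes also occurs in an argument of Dolnikov reported in \cite[Subsection 7.3]{S}.

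The closest later work is that of Drake \cite{D}. She carried the inductive scheme of \cite{FIL}, with its Calder\'on--Zygmund decompositions, over to $L^m_p(\RN)+\LPM$ for all $m$ and compactly supported $\mu$. Her main theorem gives a linear decomposition and a formula for the norm in terms of linear maps built during the induction, rather than the criterion above. What we add is the direct argument of Section 3, by which one stopping time supplies all the cubes that the criterion requires.

\SECT{Proof of Theorem \ref{MAIN}: Necessity.}

The letter $C$ stands for positive constants depending only on $n$ and $p$, and in this section also on $\gamma$. We write $A\sim B$ if $A/C\le B\le CA$. If $0<\mu(K)<\infty$, then $f_K:=\mu(K)^{-1}\int_Kf\,d\mu$.

We quote two classical facts. The first is Morrey's inequality (see \cite{M}): if $n<q\le p$, $F\in\LOP$, and $x,y$ lie in a cube $Q$, then
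\begin{equation}\label{MOR}
|F(x)-F(y)|\le C(n,q)\,\diam Q\,\Big(\frac1{|Q|}\int_Q\|\nabla F\|^q\,dz\Big)^{1/q}.
\end{equation}
The second is that the Hardy--Littlewood operator $\Mc g(x):=\sup_{Q\ni x}|Q|^{-1}\int_Q|g|\,dz$ is bounded on $L_s(\RN)$ for $1<s<\infty$ (see \cite{St}).

\begin{proposition}\label{NEC}
For every $\gamma\ge1$ and $f\in\Sigma$ we have $\Lambda_\gamma(f)\le C\|f\|_\Sigma^p$.
\end{proposition}

{\it Proof.} Take a decomposition $f=f_1+f_2$ and a $\gamma$-system $\Qc$. We have
$$
|f(x)-f(y)|^p\le3^p\{|f_1(x)-f_1(y)|^p+|f_2(x)|^p+|f_2(y)|^p\}.
$$
The denominator of $\omega(Q;Q',Q'')$ is at least as large as each of $\mu(Q')\mu(Q'')$, $c(Q')\mu(Q'')$ and $\mu(Q')c(Q'')$. Hence $3^{-p}\omega(Q;Q',Q'')$ is at most
\begin{equation}\label{THREE}
c(Q)\sup_{x,y\in\gamma Q}|f_1(x)-f_1(y)|^p
+\frac{c(Q)}{c(Q')}\int_{Q'}|f_2|^p\,d\mu
+\frac{c(Q)}{c(Q'')}\int_{Q''}|f_2|^p\,d\mu.
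\end{equation}

Let $q=(n+p)/2$ and $g=\|\nabla f_1\|^q$. By (\ref{MOR}), the first term is at most
$$
C|Q|\Big(\frac1{|\gamma Q|}\int_{\gamma Q}g\,dz\Big)^{p/q}\le C\int_Q(\Mc g)^{p/q}\,dz.
$$
The cubes are disjoint and $p/q>1$, so these terms add up to at most $C\|f_1\|_{\LOP}^p$.

Next fix $K\in\Qc$. If $Q'=K$ and $z\in Q$, then $\|z-x_K\|+\diam K\le2\gamma\diam Q$. Since $c(Q)=|Q|(\diam Q)^{-p}$ and the cubes are disjoint,
$$
\sum_{Q:\,Q'=K}c(Q)\le(2\gamma)^p\int_{\RN}\frac{dz}{(\|z-x_K\|+\diam K)^p}=C\,c(K).
$$
So the second terms in (\ref{THREE}) add up to at most $C\sum_{K\in\Qc}\int_K|f_2|^p\,d\mu\le C\|f_2\|^p_{\LPM}$. The same holds for the third terms. Now take the infimum over decompositions.\bx

\SECT{A dyadic partition adapted to the measure $\mu$.}

From now on cubes are half-open, $Q=x_Q+[-r_Q,r_Q)^n$, unless they are called closed. For such cubes
$$
P\subset Q\iff\|x_P-x_Q\|+r_P\le r_Q,\qquad
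P\cap Q\ne\emptyset\iff\|x_P-x_Q\|<r_P+r_Q.
$$
The dyadic cubes are the sets $2^k(j+[0,1)^n)$ with $k\in{\bf Z}$, $j\in{\bf Z}^n$. Put
$$
\theta(Q):=\mu(Q)/c(Q)=(\diam Q)^{p-n}\mu(Q).
$$
Since $p>n$, the inclusion $P\subset Q$ implies $\theta(P)\le\theta(Q)$.

{\it Let $W$ be the family of maximal dyadic cubes $Q$ with $\theta(3Q)\le1$.} As $Q$ runs through the dyadic cubes containing a given point, $\theta(3Q)$ tends to $0$ when $r_Q\to0$, and to $\infty$ when $r_Q\to\infty$ because $\mu\ne0$. Therefore $W$ is a partition of $\RN$.

The triple of the dyadic parent of $Q$ lies in $7Q$. By maximality,
\begin{equation}\label{STOP}
\theta(Q)\le\theta(3Q)\le1<\theta(7Q)\qquad\text{for all }Q\in W.
\end{equation}
Thus for $P,Q\in W$ the cube $7P$ is never contained in $3Q$. In other words,
\begin{equation}\label{KEY}
3r_Q<\|x_P-x_Q\|+7r_P\qquad\text{for all }P,Q\in W.
\end{equation}
For $Q\in W$ let $V_Q:=\{P\in W:\ 2P\cap2Q\ne\emptyset\}$.

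\begin{lemma}\label{NB}
If $Q\in W$ and $P\in V_Q$, then $r_Q/8\le r_P\le8r_Q$ and $15P\subset138Q$. Also $\#V_Q\le C$.
\end{lemma}

{\it Proof.} Inserting $\|x_P-x_Q\|<2r_P+2r_Q$ into (\ref{KEY}) gives $r_Q<9r_P$. Radii are powers of $2$, so $r_Q\le8r_P$, and by symmetry $r_P\le8r_Q$. Hence $\|x_P-x_Q\|<18r_Q$, and $15P\subset138Q$. The cubes of $V_Q$ are disjoint, lie in $138Q$, and have radii at least $r_Q/8$. This bounds their number.\bx

\begin{lemma}\label{ANC}
For every $Q\in W$ there is a cube $K_Q\in W$ with $K_Q\subset15Q$ and $\theta(K_Q)\ge7^{-p}$.
\end{lemma}

{\it Proof.} Among the cubes $P\in W$ with $15P\subset15Q$, choose one of smallest radius. This is possible: $Q$ is such a cube, the radii are powers of $2$, and they are bounded below because $1<\theta(7P)\le(14r_P)^{p-n}\mu(15Q)$.

The cube $7P$ is the union of $7^n$ dyadic cubes of radius $r_P$. One of them, say $D$, has $\mu(D)\ge7^{-n}\mu(7P)$, so that
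$$
\theta(D)\ge7^{-p}\,\theta(7P)>7^{-p}.
$$
Let $K\in W$ be a cube meeting $D$. Then $K$ meets $7P$, that is,
\begin{equation}\label{MEET}
\|x_K-x_P\|<r_K+7r_P.
\end{equation}
If $r_K\le r_P/2$, then (\ref{MEET}) gives $15K\subset15P\subset15Q$, contrary to the choice of $P$. Hence $r_K\ge r_P$. So $K\supset D$ and $\theta(K)\ge7^{-p}$.

Finally, (\ref{KEY}) and (\ref{MEET}) give $3r_K<r_K+14r_P$. Thus $r_K<7r_P$, and so $r_K\le4r_P$. By (\ref{MEET}) again, $K\subset15P\subset15Q$. We take $K_Q:=K$.\bx

The cubes $K_Q$ are fixed from now on; they do not depend on $f$. By (\ref{STOP}) and the two lemmas, for $Q\in W$ and $P\in V_Q$ we have $K_P\subset138Q$ and
\begin{equation}\label{DEN}
c(Q)+\mu(Q)\le2c(Q),\qquad c(K_P)+\mu(K_P)\le(7^p+1)\,\mu(K_P).
\end{equation}
Note that $P=Q$ is allowed here.

The criterion concerns finite families of closed cubes. The next lemma lets us apply it to $W$.

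\begin{lemma}\label{TEST}
Let $Q\mapsto Q'$ and $Q\mapsto Q''$ be maps of $W$ into itself with $Q'\cup Q''\subset138Q$. Then for every $f\in\LOC$,
$$
\sum_{Q\in W}\omega(Q;Q',Q'')\le\Lambda_{140}(f).
$$
\end{lemma}

{\it Proof.} For $S=a+[0,d)^n$ and $0<t<1$, let $S_t$ be the closed cube $a+[0,td]^n\subset S$. Fix a finite family $W_0\subset W$, and take $t$ so close to $1$ that $138S\subset140S_t$. The closed cubes $Q_t,Q'_t,Q''_t$ with $Q\in W_0$ form a finite family whose distinct members are disjoint. To $Q_t$, $Q\in W_0$, assign $Q'_t$ and $Q''_t$. To any other member assign that member itself twice. This is a $140$-system, so
$$
\sum_{Q\in W_0}\omega(Q_t;Q'_t,Q''_t)\le\Lambda_{140}(f).
$$
As $t\uparrow1$, each $S_t$ increases to $S$, so the diameters, measures and integrals in (\ref{OM}) converge. Pass to the limit, and then let $W_0$ exhaust $W$.\bx

\SECT{Sufficiency: the gradient of the function $f_1$.}

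Let $f\in\LOC$ and suppose that $\lambda:=\Lambda_{140}(f)<\infty$.

Fix a smooth function $\psi:\RN\to[0,1]$ equal to $1$ on $[-1,1]^n$ and supported in $(-2,2)^n$. For $P\in W$ put
$$
\psi_P(x):=\psi\Big(\frac{x-x_P}{r_P}\Big),\qquad
\varphi_P:=\psi_P\Big/\sum_{S\in W}\psi_S.
$$
The denominator is at least $1$, and on $2Q$ only the functions $\psi_P$ with $P\in V_Q$ can be non-zero. By Lemma \ref{NB}, the $\varphi_P$ are smooth, and on each $Q\in W$
\begin{equation}\label{PU}
\sum_{P\in V_Q}\varphi_P=1,\qquad\sum_{P\in V_Q}\nabla\varphi_P=0,\qquad\|\nabla\varphi_P\|\le C/r_Q.
\end{equation}
We define
\begin{equation}\label{DEC}
f_1:=\sum_{P\in W}f_{K_P}\,\varphi_P,\qquad f_2:=f-f_1.
\end{equation}
The sum is locally finite, so $f_1\in C^\infty(\RN)$.

\begin{proposition}\label{F1}
Let $I_1:=\sum_{Q\in W}\sum_{P\in V_Q}c(Q)\,|f_{K_Q}-f_{K_P}|^p$. Then
$$
\|f_1\|^p_{\LOP}\le CI_1\qquad\text{and}\qquad I_1\le C\lambda.
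$$
\end{proposition}

{\it Proof.} By (\ref{PU}), on $Q\in W$ we have
$$
\nabla f_1=\sum_{P\in V_Q}(f_{K_P}-f_{K_Q})\nabla\varphi_P.
$$
Since $\#V_Q\le C$ and $|Q|\,r_Q^{-p}=2^pc(Q)$, integration over $Q$ and summation give the first inequality. By Jensen's inequality and (\ref{DEN}),
\begin{align*}
c(Q)|f_{K_Q}-f_{K_P}|^p&\le\frac{c(Q)}{\mu(K_Q)\mu(K_P)}\iint_{K_Q\times K_P}|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)\\
&\le C\,\omega(Q;K_Q,K_P).
\end{align*}
For each $Q$ choose $P\in V_Q$ making the right-hand side largest, and put $Q'=K_Q$, $Q''=K_P$. Then $I_1\le C\sum_{Q\in W}\omega(Q;Q',Q'')\le C\lambda$ by Lemma \ref{TEST}.\bx

\SECT{Sufficiency: the remainder $f_2$.}

\begin{proposition}\label{F2}
Let $I_2:=\sum_{Q\in W}\sum_{P\in V_Q}\int_Q|f-f_{K_P}|^p\,d\mu$. Then
$$
\|f_2\|^p_{\LPM}\le I_2\le C\lambda.
$$
\end{proposition}

{\it Proof.} At each point of $Q\in W$, the value of $f_2$ is a convex combination of the values of $f-f_{K_P}$, $P\in V_Q$. This gives the first inequality. By Jensen's inequality and (\ref{DEN}),
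$$
\int_Q|f-f_{K_P}|^p\,d\mu\le\frac1{\mu(K_P)}\iint_{Q\times K_P}|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)\le C\,\omega(Q;Q,K_P).
$$
For each $Q$ choose $P\in V_Q$ making the right-hand side largest, and apply Lemma \ref{TEST} with $Q'=Q$, $Q''=K_P$.\bx

{\it Proof of Theorems \ref{MAIN} and \ref{LIN}.} Propositions \ref{F1} and \ref{F2} show that $f\in\Sigma$ whenever $\Lambda_{140}(f)<\infty$, and that
$$
\|f\|_\Sigma\le\|f_1\|_{\LOP}+\|f_2\|_{\LPM}\le C\Lambda_{140}(f)^{1/p}.
$$
Together with Proposition \ref{NEC} this proves Theorem \ref{MAIN}. Larger values of $\gamma$ are covered because $\Lambda_\gamma$ is non-decreasing in $\gamma$. The map $Tf:=f_1$ given by (\ref{DEC}) is linear on $\LOC\supset\Sigma$, so the same inequalities prove Theorem \ref{LIN}.\bx

\SECT{Consequences and comments.}

{\bf 6.1. A formula with fixed cubes.} Propositions \ref{NEC}, \ref{F1} and \ref{F2} give the following counterpart of \cite[Theorem 6.1]{S}. It involves no supremum, and its cubes depend only on $\mu$, $n$ and $p$.

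\begin{corollary}
For every $f\in\LOC$,
$$
\|f\|_\Sigma^p\sim\sum_{Q\in W}\,\sum_{P\in V_Q}\Big\{c(Q)|f_{K_Q}-f_{K_P}|^p+\int_Q|f-f_{K_P}|^p\,d\mu\Big\}.
$$
\end{corollary}

Here one cube may serve as $K_P$ for many $P$. We do not reprove the further refinement with bounded covering multiplicity from \cite[Subsection 6.3]{S}.\medskip

{\bf 6.2. Testing on cubes of small measure.} The stronger form of sufficiency in \cite[Theorem 1.6]{S} also follows.

\begin{corollary}
Let $\Lambda^*(f)$ be the supremum of
$$
\sum_{Q\in\Qc}\Big(\frac{\diam Q'\,\diam Q''}{\diam Q}\Big)^{p-n}\iint_{Q'\times Q''}|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)
$$
over the $140$-systems in which $\theta(Q')+\theta(Q'')\le1$ for all $Q$. Then $\|f\|_\Sigma^p\sim\Lambda^*(f)$ for every $f\in\LOC$.
\end{corollary}

{\it Proof.} In such a system each term lies between $\omega(Q;Q',Q'')$ and $4\omega(Q;Q',Q'')$. Hence $\Lambda^*(f)\le C\|f\|^p_\Sigma$ by Proposition \ref{NEC}.

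For the converse, run Sections 3--5 with $2\mu$ in place of $\mu$. This multiplies $\omega$ by at most $4$ and does not decrease $\|f\|_\Sigma$. The systems in the proof of Lemma \ref{TEST} consist of subcubes of cubes of $W$, and these now satisfy $\theta\le1/2$ with respect to $\mu$. So that lemma holds with $4\Lambda^*(f)$ on the right, and we may take $\lambda=4\Lambda^*(f)$ in Sections 4 and 5.\bx

{\bf 6.3. The $K$-functional.} For $t>0$, the quantity
$$
K(t;f):=\inf\{\|f_2\|_{\LPM}+t\|f_1\|_{\LOP}:\ f=f_1+f_2\}
$$
equals $t$ times the norm of $f$ in $\LOP+L_p(\RN;t^{-p}\mu)$. All our constants are independent of the measure. Therefore Theorem \ref{MAIN}, applied to $t^{-p}\mu$, computes $K(t;f)$ up to constants depending only on $n$ and $p$. For the same measure, formula (\ref{DEC}) gives an almost optimal decomposition which is linear in $f$. Thus the couple $(\LPM,\LOP)$ is quasi-linearizable, as shown in \cite[Subsection 7.2]{S}.

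\end{document}
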